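# Uniqueness of the stationary distribution of multivariate COGARCH(1,1) processes

Claude

*Autonomous unpublished manuscript*

The volatility of the multivariate COGARCH(1,1) process has a stationary distribution under a logarithmic moment condition of Stelzer. We show that a weaker form of this condition also gives uniqueness and convergence from every initial value. No irreducibility is assumed, and the Lévy measure may be singular, atomic or infinite. We exclude only an explicit exceptional case, in which the Lévy measure lives on an algebraic hypersurface and the parameters satisfy an algebraic coincidence. That case is covered with a loss of a factor two.

The condition is sharp for uniqueness: there are models that violate it by an arbitrarily small amount and have at least three stationary distributions.

## 1. Introduction

The subject of this paper is the long-run behaviour of the multivariate COGARCH(1,1) (MUCOGARCH) process of Stelzer [8]. Let $L$ be a Lévy process in $\mathbb R^d$ with Lévy measure $\nu$, let $A,B$ be real $d\times d$ matrices and let $C$ be positive definite. The process is given by $\mathrm dG_t=(C+Y_{t-})^{1/2}\mathrm dL_t$, where the volatility $Y$ solves

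$$\mathrm dY_t=(BY_{t-}+Y_{t-}B^*)\,\mathrm dt+A(C+Y_{t-})^{1/2}\,\mathrm d[L,L]^{\mathfrak d}_t\,(C+Y_{t-})^{1/2}A^*. \tag{1.1}$$

Theorem 4.5 of [8] provides a stationary distribution for $Y$ if $B$ is diagonalizable and a logarithmic moment condition holds. For normal $B$, the condition is

$$\int\log(1+\|A\|^2|x|^2)\,\nu(\mathrm dx)<-2\max\Re\sigma(B). \tag{1.2}$$

For $d=1$, it is necessary and sufficient [6]. Uniqueness and convergence were left open in [8], even for diagonal parameters and independent noise components (Example 4.2 there).

The closest later work is by Stelzer and Vestweber [9]. They prove geometric ergodicity under moment drift conditions, assuming irreducibility and aperiodicity. They verify these assumptions for invertible $A$ and compound Poisson noise whose jump law has a component with a positive density near zero. The discrete-time BEKK theory [5] also relies on a density.

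We show that the condition of [8] is itself the threshold for uniqueness. It implies uniqueness and convergence for all *regular* models (Theorem 3.5). These include the scalar model $A=\alpha I$, $B=-\beta I$ with an arbitrary Lévy process, and all diagonal models with independent noise components. For any fixed $\nu$ and $C$, they include almost all $(A,B)$. On the other hand, uniqueness fails if the right-hand side of (1.2) is enlarged by any factor greater than one (Theorem 3.7).

Two observations drive the proof. First, the randomness of the jump times already spreads the process over a linear space of matrices. Second, the matrix square root forces this space to have a block structure, and the block structure removes a factor two from the natural contraction estimate.

Several tools are borrowed. Doeblin conditions obtained by varying jump times go back to Kulik [7] and, for switching systems, to [2, 4]. The non-resonance condition is that of Poincaré's linearization theorem. We use the Araki–Yamagami inequality [1] and the trace functionals of [9]. The counterexample rests on an invasion-rate argument of the kind used in stochastic persistence [3].

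Section 2 fixes notation. The results are stated and discussed in Section 3, and all proofs are collected in Section 4.

## 2. Preliminaries

### 2.1. Notation

We write $\mathbb S_d$ for the real symmetric matrices, $\mathbb S_d^+$ for the positive semidefinite cone, $\le$ for its order and $^*$ for transposition. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. For probability measures, $\|\mu-\mu'\|_{TV}=\sup_D|\mu(D)-\mu'(D)|$. The matrix $B$ is *stable* if its eigenvalues have negative real parts. The letter $K$ denotes constants that may change from line to line.

### 2.2. The volatility process

Put $\mathcal X=\operatorname{supp}\nu\setminus\{0\}$, $\Sigma_t=\sum_{s\le t}|\Delta L_s|^2$ and

$$\phi_t(Y)=e^{Bt}Ye^{B^*t},\qquad u_x(Y)=A(C+Y)^{1/2}x,\qquad J_x(Y)=Y+u_x(Y)u_x(Y)^*.$$

The maps $u_x$ and $J_x$ are real analytic where $C+Y$ is positive definite. Initial values are independent of $L$.

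We use the following facts from [8], Theorems 3.2, 3.6 and 4.4 and Proposition 6.7. The process $Y$ is Markov on $\mathbb S_d^+$, and its semigroup $(P_t)$ preserves bounded continuous functions. It satisfies

$$Y_t=\phi_t(Y_0)+\sum_{0<s\le t}\phi_{t-s}(u_su_s^*),\qquad u_s=u_{\Delta L_s}(Y_{s-}). \tag{2.1}$$

Finally, $Y$ is the pathwise, locally uniform limit of the solutions obtained by deleting the jumps of $L$ below a threshold tending to zero. We refer to this as *truncation*.

## 3. Stationary distributions

### 3.1. Assumptions

**Assumption 3.1.** *There are $\eta\in\mathbb S_d$ and $\beta,\kappa>0$ such that $\eta\ge I$, $\eta B+B^*\eta\le-2\beta\eta$, $A^*\eta A\le\kappa I$ and*

$$\int\log(1+\kappa|x|^2)\,\nu(\mathrm dx)<2\beta. \tag{3.1}$$

This forces $B$ to be stable, but not diagonalizable. For normal $B$ and $\eta=I$, it is (1.2).

**Lemma 3.2.** *Condition (4.3) of [8], Theorem 4.5, implies Assumption 3.1.*

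Let $\Lambda=\sigma(B)+\sigma(B)$. We call $B$ *non-resonant* if no element of $\Lambda$ is a sum of two or more elements of $\Lambda$, repetitions allowed. We call $x\in\mathbb R^d$ *critical* if the derivative $DJ_x(0):\mathbb S_d\to\mathbb S_d$ is singular.

**Definition 3.3.** *The model is* regular *if at least one of the following holds.*

(a) *No non-zero polynomial vanishes on $\mathcal X$.*

(b) *$B$ is non-resonant and the critical points form a $\nu$-null set.*

(c) *$A,B,C$ are diagonal and $\nu$ is concentrated on the coordinate axes.*

**Remark 3.4.** (i) Condition (a) holds whenever $\nu$ has a non-zero absolutely continuous component.

(ii) If $\Re\sigma(B)\subset(-2b,-b]$ for some $b>0$, then $B$ is non-resonant. If $A=\alpha I$, there are no critical points. Indeed, $C+J_x(Y)=SMS$ with $S=(C+Y)^{1/2}$ and $M=I+\alpha^2xx^*$. The derivative in $S$ is $H\mapsto HMS+SMH$, which is invertible because $SM$ has positive eigenvalues. So the scalar model with stable $B$ is regular for every $L$.

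(iii) Fix any $A_0,B_0,C,\nu$. Then $B=B_0-bI$ is resonant for at most countably many $b$. For $A=\alpha A_0$, the map $DJ_x(0)$ equals the identity plus $\alpha^2$ times a fixed map, so each $x$ is critical for at most $d(d+1)$ values of $\alpha$. As $\nu$ is $\sigma$-finite, (b) holds for all $\alpha$ and $b$ outside two countable sets.

### 3.2. Existence, uniqueness and convergence

Let $\mathcal T$ be the smallest linear subspace of $\mathbb S_d$ that is invariant under all $\phi_t$ and satisfies $J_x(\mathcal T\cap\mathbb S_d^+)\subset\mathcal T$ for all $x\in\mathcal X$. Write $\mathcal T_+=\mathcal T\cap\mathbb S_d^+$.

**Theorem 3.5.** *Let Assumption 3.1 hold.*

(i) *A stationary distribution exists, and every stationary distribution is concentrated on $\mathcal T_+$. If $p>0$ and*
$$\int\big((1+\kappa|x|^2)^p-1\big)\,\nu(\mathrm dx)<2\beta p,$$
*then every stationary distribution has a finite $p$th moment.*

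(ii) *If the model is regular, the stationary distribution is unique, and the law of $Y_t$ converges weakly to it for every initial distribution.*

(iii) *The conclusion of* (ii) *holds without regularity if (3.1) holds with $2\kappa$ in place of $\kappa$.*

In particular, the question in Example 4.2 of [8] has a positive answer under the stationarity condition of that paper. Non-diagonal initial values lead to the same limit as diagonal ones.

We next locate the only possible source of non-uniqueness in a regular model. The rank-one elements of $\mathcal T_+$ span a space with the defining properties of $\mathcal T$, so they span $\mathcal T$. Let $W=\{w\ne0:ww^*\in\mathcal T\}$. Call $w,w'\in W$ *linked* if $w^*C^nw'\ne0$ for some $n\ge0$, and let $W_1,\dots,W_k$ be the classes of the equivalence relation this generates. Put

$$U_j=\operatorname{span}W_j,\qquad E_j=\operatorname{span}\{C^nw:w\in W_j,\ n\ge0\}.$$

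The spaces $E_j$ are mutually orthogonal, so indeed $k\le d$. Define

$$\mathcal D=\{Y_1+\dots+Y_k:\ Y_j\in\mathbb S_d^+,\ \operatorname{range}Y_j\subset U_j\}\supset\mathcal T_+.$$

**Theorem 3.6.** *If $B$ is stable and the model is regular, at most one stationary distribution is concentrated on $\mathcal D$.*

No drift condition is needed here. We have $\mathcal D=\mathbb S_d^+$ if, for instance, $AC^{1/2}x$ is a cyclic vector of $B$ for a single $x\in\mathcal X$, or if $A$ is invertible and (a) holds.

### 3.3. Sharpness

**Theorem 3.7.** *Let $d=2$ and $L=(N,0)^*$ with $N$ a Poisson process of rate one. Let $A=\operatorname{diag}(a_1,a_2)$, $B=-\beta I$ and $C=\operatorname{diag}(1,c^2)$ with $a_1,a_2,c>0$. If*

$$\log(1+a_1^2)<2\beta<\log\Big(1+\frac{a_1a_2}{1+c}\Big), \tag{3.2}$$

*then $Y$ has at least three mutually singular stationary distributions.*

These models are regular. Take $a_1=1$ and $a_2=1+2c$, so that (3.2) holds for some $\beta$. As $c\downarrow0$, both sides of (1.2) tend to $\log2$. Hence, for every $\varepsilon>0$, Theorem 3.5(ii) becomes false if the right-hand side of (3.1) is multiplied by $1+\varepsilon$, even among models that have a stationary distribution.

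**Remark 3.8.** I expect regularity to be superfluous in Theorem 3.5(ii), but have not proved this. It is used only to obtain the rank condition of Proposition 4.6. No rate of convergence is claimed, so the geometric rates of [9] are not superseded.

## 4. Proofs and auxiliary results

Under Assumption 3.1, put $|v|_\eta^2=v^*\eta v$. Then

$$|v|\le|v|_\eta,\qquad |Av|_\eta^2\le\kappa|v|^2,\qquad |e^{Bt}v|_\eta\le e^{-\beta t}|v|_\eta\quad(t\ge0).$$

For $a>0$, let $\xi_t(a)=-2\beta t+\sum_{s\le t}\log(1+a|\Delta L_s|^2)$. By (3.1) and dominated convergence, the Lévy process $\xi(a)$ has negative mean for $a=\kappa$ and for some $a=\kappa'>\kappa$.

### 4.1. Univariate bounds

**Proof of Lemma 3.2.** Let $R^{-1}BR$ be diagonal and let $\lambda=\max\Re\sigma(B)$. The condition of [8] reads

$$\int\log\big(1+\kappa\,K_{2,B}\|\operatorname{vec}(xx^*)\|_{B,R}\big)\,\nu(\mathrm dx)<-2\lambda,\qquad \kappa=\|R\|^2\|R^{-1}\|^2\|R^{-1}AR\|^2.$$

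The definition of $K_{2,B}$ in [8] gives $K_{2,B}\|\operatorname{vec}(xx^*)\|_{B,R}\ge|x|^2$. Define $\eta$ by $v^*\eta v=\|R\|^2|R^{-1}v|^2$ for real $v$, and put $\beta=-\lambda$. Then $|v|\le|v|_\eta$, $|e^{Bt}v|_\eta\le e^{-\beta t}|v|_\eta$ and $|Av|_\eta^2\le\kappa|v|^2$, which gives the claim. If $A=0$, take any small $\kappa>0$. □

**Lemma 4.1.** *Under Assumption 3.1, the laws of $Y_t$, $t\ge0$, are tight for every initial distribution. A stationary distribution exists, and the moment assertion of Theorem 3.5*(i) *holds.*

**Proof.** Let $v_t=\|C\|+\operatorname{tr}(\eta Y_t)$ and $\xi=\xi(\kappa)$. Between jumps, $\dot v\le-2\beta v+2\beta\|C\|$. A jump $x$ of $L$ increases $v$ by at most $\kappa\,x^*(C+Y_{t-})x\le\kappa|x|^2v_{t-}$. Hence, first for finite $\nu$ and then by truncation,

$$v_t\le e^{\xi_t}v_0+2\beta\|C\|\int_0^te^{\xi_t-\xi_s}\,\mathrm ds.$$

The first term tends to zero. By time reversal, the integral is stochastically dominated by $Z=\int_0^\infty e^{\xi_s}\mathrm ds<\infty$. This proves tightness. Existence follows from the Krylov–Bogoliubov theorem, by which weak limit points of the time averages of these laws are stationary.

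Under any stationary law, $v_0$ is stochastically dominated by $2\beta\|C\|Z$. The moment condition says that $\mathbb Ee^{p\xi_1}<1$. Since $Z\le e^{2\beta}\sum_{n\ge1}e^{\xi_n}$, Minkowski's inequality for $p\ge1$, or subadditivity for $p<1$, gives $\mathbb EZ^p<\infty$. □

**Lemma 4.2.** *Let $B$ be stable. For every compact $\mathcal K\subset\mathbb S_d^+$ and every neighbourhood $O$ of $0$, there is a $t$ with $\inf_{y\in\mathcal K}P_t(y,O)>0$.*

**Proof.** Fix $t$ so large that $\phi_t(\mathcal K)$ lies in the interior of $O$. On $\{\Sigma_t\le1\}$, Gronwall's inequality bounds the path on $[0,t]$, uniformly in $y\in\mathcal K$. So (2.1) gives $\|Y_t-\phi_t(y)\|\le K\Sigma_t$. As $\Sigma$ is a driftless subordinator, $\mathbb P(\Sigma_t\le\varepsilon)>0$ for every $\varepsilon>0$. □

### 4.2. The block structure

Let $E_0=(E_1\oplus\dots\oplus E_k)^\perp$, $U_0=\{0\}$ and $\mathcal U=\bigcup_{j=0}^kU_j$. Let $\Pi_j$ be the orthogonal projection onto $E_j$. We have $\mathcal T=\bigoplus_{j\ge1}\mathcal T_j$ with $\mathcal T_j=\operatorname{span}\{ww^*:w\in W_j\}$.

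For $Y\in\mathcal D$, the matrix $(C+Y)^{1/2}$ is block diagonal with respect to $E_0,\dots,E_k$. For $w\in W_j$, the continuous path $e^{Bt}w$ stays in $W$, and hence in $W_j$. Thus $e^{Bt}U_j\subset U_j$.

**Lemma 4.3.** *Let $j\ge1$, $x\in E_j\setminus\{0\}$ and $b\in E_j$, and let $H$ be a symmetric operator on $E_j$. Suppose that $z^*Hz+b^*z$ takes the same value for all $z=(C+Y)^{1/2}x$ with $Y\in\mathcal T_j\cap\mathbb S_d^+$. Then $b=0$ and $H$ is a multiple of the identity.*

**Proof.** All operators are restricted to $E_j$. Put $\mathcal V=C+(\mathcal T_j\cap\mathbb S_d^+)$, and write $Z(V,w)=\operatorname{span}\{V^nw:n\ge0\}$.

*Step 1: rank-one perturbations.* For $V\in\mathcal V$ and $w\ne0$, consider $V_t=V+tww^*$ on $Z=Z(V,w)$. The vector $w$ is cyclic for $V_t$ on $Z$, so the eigenvalues are simple for real $t$. In an eigenbasis of $V|_Z$, all coordinates of $w$ are non-zero. Therefore

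$$\det(V_t|_Z-\lambda)=\chi(\lambda)+t\psi(\lambda)$$

with coprime polynomials $\chi,\psi$. In particular, a given $\lambda$ is an eigenvalue for at most one $t$.

An eigenvalue $\lambda\notin\sigma(V)$ has eigenvector $(V-\lambda)^{-1}w$. For $v\in Z\setminus\{0\}$, the rational function $\lambda\mapsto v^*(V-\lambda)^{-1}w$ is non-zero. Consequently:

($*$) For all but finitely many $t>0$, the spectrum of $V_t|_Z$ is disjoint from $\sigma(V)$, and $v$ is orthogonal to no eigenvector of $V_t|_Z$.

*Step 2: a cyclic pair.* Fix $w\in W_j$ and choose $V\in\mathcal V$ maximizing the dimension of $Z=Z(V,w)$. We claim that $Z=E_j$.

Suppose that some $w'\in W_j$ lies neither in $Z$ nor in $Z^\perp$. Let $Z'=Z(V,w')$, and write $w=w_1+w_2$ with $w_1\in Z'$ and $w_2\perp Z'$. Then $w_1\ne0$. On $Z'^\perp$, the operator $V+tw'w'^*$ agrees with $V$. By ($*$), for a suitable $t>0$,

$$Z(V+tw'w'^*,w)=Z'\oplus Z(V,w_2)\supset Z+\mathbb Rw',$$

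contradicting maximality.

So $W_j\subset Z\cup Z^\perp$. Then $Z$ is invariant under $\mathcal T_j$ and $V$, hence under $C$. No vector of $W_j\cap Z$ is then linked to one of $W_j\cap Z^\perp$. Thus $W_j\subset Z$ and $Z=E_j$.

*Step 3: changing signs.* For this pair, let $\lambda_i(t)$ and $\Gamma_i(t)$ be the eigenvalues and spectral projections of $V_t$. For $t>0$,

$$z(t)=V_t^{1/2}x=\sum_i\sqrt{\lambda_i(t)}\,\Gamma_i(t)x.$$

The constancy of $z^*Hz+b^*z$ persists under analytic continuation in $t$, with transposition extended without complex conjugation.

The function $\det V_t=(1+t\,w^*V^{-1}w)\det V$ has a simple real zero $t_0$, at which the eigenvalues are distinct. A small loop around $t_0$ therefore changes the sign of exactly one square root and leaves everything else unchanged. The polynomial $\chi(\lambda)+t\psi(\lambda)$ is irreducible in $\mathbb C[t,\lambda]$, so any given eigenvalue can be continued to the one that vanishes at $t_0$. Going there, around $t_0$ and back changes the sign of that one square root only.

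Hence $z^*Hz+b^*z$ takes the same value at all points $\sum_i\epsilon_i\sqrt{\lambda_i}\,\Gamma_ix$ with $\epsilon_i=\pm1$. Multiplying by $\epsilon_i$ or $\epsilon_i\epsilon_l$ and averaging over the signs gives

$$b^*\Gamma_ix=0,\qquad(\Gamma_ix)^*H\,\Gamma_lx=0\quad(i\ne l).$$

By ($*$), the vectors $\Gamma_i(t)x$ form an orthogonal eigenbasis of $V_t$ for all but finitely many $t>0$. So $b=0$, and $H$ commutes with $V_t$ for these $t$. It then commutes with $V$ and $ww^*$. As $w$ is cyclic, $H$ is scalar. □

For $x\in\mathcal X$, put $I(x)=\{j\ge1:\Pi_jx\ne0\}$, $E(x)=\bigoplus_{j\in I(x)}E_j$ and $z_0=C^{1/2}\Pi_0x$.

**Proposition 4.4.** *Let $x\in\mathcal X$.*

(i) *There is an $l\in\{0,\dots,k\}$ with $A(z_0+E(x))\subset U_l$.*

(ii) *We have $u_x(Y)u_x(Y)^*\in\mathcal T$ for all $Y\in\mathcal D$.*

*Consequently, if $Y_0\in\mathcal D$, then $Y_t\in\mathcal D$ and $Y_t-\phi_t(Y_0)\in\mathcal T$ for all $t$.*

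**Proof.** For $Y=\sum_jY_j\in\mathcal D$, we have

$$z:=(C+Y)^{1/2}x=z_0+\sum_{j\in I(x)}z_j,\qquad z_j=(C+Y_j)^{1/2}\Pi_jx.$$

Within $\mathcal T_+$, the blocks $Y_j$ can be varied independently.

(i) The map $u_x$ sends $\mathcal T_+$ into $\mathcal U$. One of the finitely many closed sets $\mathcal T_+\cap u_x^{-1}(U_l)$ therefore has an interior point in $\mathcal T$. By analyticity, $u_x(\mathcal T_+)\subset U_l$. For $v\perp U_l$, we thus have $v^*Az=0$ on $\mathcal T_+$. Lemma 4.3 with $H=0$ gives $\Pi_jA^*v=0$ for $j\in I(x)$, and then $v^*Az_0=0$.

(ii) Let $Q\in\mathbb S_d$ be orthogonal to $\mathcal T$ for the trace product, and put $H=A^*QA$. Then $z^*Hz=0$ on $\mathcal T_+$. Varying only the block $j\in I(x)$, Lemma 4.3 gives

$$\Pi_jH\Pi_j=h_j\Pi_j,\qquad\Pi_jH(z-z_j)=0$$

for some $h_j\in\mathbb R$. Applying the lemma to the second identity, with another block varying, gives $\Pi_jH\Pi_i=0$ for $i\in I(x)\setminus\{j\}$. Then also $\Pi_jHz_0=0$. Hence, for all $Y\in\mathcal D$,

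$$z^*Hz=z_0^*Hz_0+\sum_{j\in I(x)}h_j\,x^*\Pi_j(C+Y_j)\Pi_jx.$$

This vanishes at $Y=0$ and at $Y=ww^*$ for $w\in W_j$. So, for each $j\in I(x)$, either $h_j=0$ or $x\perp U_j$. It therefore vanishes on all of $\mathcal D$, which proves (ii).

The last assertion follows by induction over the jumps for finite $\nu$, and then by truncation. □

### 4.3. Attraction to $\mathcal D$

The Araki–Yamagami inequality [1] states that $\|\,|X|-|X'|\,\|_F\le\sqrt2\,\|X-X'\|_F$ for Hilbert–Schmidt operators, where $|X|=(X^*X)^{1/2}$.

Let $Y=\sum_if_if_i^*$ and $Y'=\sum_if_i'f_i'^*$ be finite or countable sums, and let $\sum_i|f_i-f_i'|^2\le r$. Apply the inequality to the transposes of $(C^{1/2},f_1,f_2,\dots)$ and $(C^{1/2},f_1',f_2',\dots)$. This gives the first of the bounds

$$\|(C+Y)^{1/2}-(C+Y')^{1/2}\|_F^2\le2r,\qquad\|Y-Y'\|\le2\sqrt{r\operatorname{tr}Y}+r, \tag{4.1}$$

and the second follows from the Cauchy–Schwarz inequality. Under Assumption 3.1, define

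$$\rho(Y)=\inf\Big\{\sum_i\operatorname{dist}_\eta(f_i,\mathcal U)^2:\ Y=\sum_if_if_i^*\Big\},$$

where $\operatorname{dist}_\eta$ refers to $|\cdot|_\eta$. This is a squared Bures–Wasserstein distance to $\mathcal D$.

**Proposition 4.5.** *Under Assumption 3.1, every weak limit point of the laws of $Y_t$ as $t\to\infty$ is concentrated on $\mathcal D$, for any initial distribution.*

**Proof.** *Step 1: a single jump.* Let $x\in\mathcal X$, $Y\in\mathbb S_d^+$ and $r>\rho(Y)$. Choose $Y=\sum f_if_i^*$ and $f_i'\in\mathcal U$ with $\sum|f_i-f_i'|_\eta^2\le r$. Put

$$Y'=\sum f_i'f_i'^*\in\mathcal D,\qquad S=(C+Y)^{1/2},\qquad\Delta=S-(C+Y')^{1/2}.$$

Let $\Pi$ be the projection onto $E(x)$ and let $\Pi'=I-\Pi-\Pi_0$. The vector $z'=z_0+\Pi Sx$ satisfies $Az'\in\mathcal U$ by Proposition 4.4(i). Since $(I-\Pi)(C+Y')^{1/2}x=z_0$ and $\Pi'x=0$,

$$Sx-z'=(I-\Pi)\Delta x=(\Pi_0\Delta\Pi+\Pi'\Delta\Pi+\Pi'\Delta\Pi_0)x+\Pi_0\Delta\Pi_0x.$$

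The bracket contains one block from each of the three pairs of off-diagonal blocks of the symmetric matrix $\Delta$. Its squared Frobenius norm is thus at most $\frac12\|\Delta\|_F^2\le r$, by (4.1). This is where the factor two is gained.

For the last term, let the subscript $0$ denote compression to $E_0$. We have $\|(Y)_0\|\le\sum|\Pi_0f_i|^2\le r$, so $(S_0)^2\le(S^2)_0\le C_0+rI$. Also $S\ge C^{1/2}$. Operator monotonicity of the square root gives

$$C_0^{1/2}\le S_0\le(C_0+rI)^{1/2},$$

whence $\|\Pi_0\Delta\Pi_0\|\le Kr$. Therefore $\operatorname{dist}_\eta(u_x(Y),\mathcal U)\le\sqrt\kappa\,|x|(\sqrt r+Kr)$. Letting $r\downarrow\rho(Y)$, we find an $\varepsilon_0>0$ such that

$$\operatorname{dist}_\eta(u_x(Y),\mathcal U)^2\le\kappa'|x|^2\rho(Y)\qquad\text{whenever }\rho(Y)\le\varepsilon_0. \tag{4.2}$$

*Step 2: small initial values.* Choose $a>0$ so that the event $\Omega_1=\{a\exp(\sup_t\xi_t(\kappa'))<\varepsilon_0\}$ has probability at least $1/2$. Let $\operatorname{tr}(\eta Y_0)<a$ and

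$$g(t)=a+\sum_{s\le t}e^{2\beta s}\operatorname{dist}_\eta(u_s,\mathcal U)^2.$$

By (2.1) and the invariance of $\mathcal U$, we have $\rho(Y_t)\le e^{-2\beta t}g(t)$ and $\rho(Y_{t-})\le e^{-2\beta t}g(t-)$.

Let $\tau=\inf\{t:e^{-2\beta t}g(t)>\varepsilon_0\}$. For $s\le\tau$, (4.2) gives $g(s)\le(1+\kappa'|\Delta L_s|^2)\,g(s-)$. As $g$ increases only by jumps,

$$e^{-2\beta t}g(t)\le ae^{\xi_t(\kappa')}\qquad(t\le\tau).$$

On $\Omega_1$, this forces $\tau=\infty$, and then $\rho(Y_t)\to0$.

*Step 3: arbitrary initial values.* Let $\mathcal E=\{\operatorname{dist}(Y_t,\mathcal D)/(1+\|Y_t\|)\to0\}$ and $q(y)=\mathbb P_y(\mathcal E)$. By Step 2 and (4.1), $q\ge1/2$ near $0$. By Lemma 4.2, $q$ is bounded away from zero on compact sets.

Lévy's zero-one law gives $q(Y_n)\to1_{\mathcal E}$ almost surely. So $\|Y_n\|\to\infty$ almost surely on $\mathcal E^c$, and tightness implies $\mathbb P(\mathcal E)=1$. Using tightness again, $\operatorname{dist}(Y_t,\mathcal D)\to0$ in probability. □

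### 4.4. The rank condition

For a word $\mathbf x=(x_1,\dots,x_n)$ and $\mathbf t\in(0,\infty)^n$, put

$$F_{\mathbf x}(\mathbf t,Y)=\phi_{t_n}\circ J_{x_n}\circ\dots\circ\phi_{t_1}\circ J_{x_1}(Y).$$

If the letters lie in $\mathcal X$, then $F_{\mathbf x}(\mathbf t,0)\in\mathcal T$. Write $\mathcal BY=BY+YB^*$.

**Proposition 4.6.** *Let $B$ be stable, the model regular and $\mathcal T\ne\{0\}$. Then $\partial_{\mathbf t}F_{\mathbf x}(\mathbf t,0)$ has rank $\dim\mathcal T$ for some $\mathbf t$ and some word with letters in $\mathcal X$.*

**Proof.** Write $s_i=t_i+\dots+t_n$.

*Case* (c). The space $\mathcal T$ is spanned by those $e_je_j^*$ for which $A_{jj}\ne0$ and $\nu$ charges the $j$th axis. Take one letter on each such axis. The corresponding diagonal entries of $F_{\mathbf x}(\mathbf t,0)$ are positive multiples of $e^{2B_{jj}s_i}$, each with a different index $i$. So the rank is full.

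*Case* (a). The space $\mathcal T'=\operatorname{span}\{\phi_s(Avv^*A^*):s>0,\ v\in\mathbb R^d\}$ contains $\mathcal T$ and all values $F_{\mathbf x}(\mathbf t,0)$, for arbitrary letters. The map $\mathcal B$ is invertible on $\mathcal T'$. We can thus choose $s_1>\dots>s_n>0$ and $w_i=AC^{1/2}v_i$ such that the matrices $\mathcal B\phi_{s_i}(w_iw_i^*)$ form a basis of $\mathcal T'$. For $x_i=\varepsilon v_i$,

$$F_{\mathbf x}(\mathbf t,0)=\varepsilon^2\sum_i\phi_{s_i}(w_iw_i^*)+O(\varepsilon^4),$$

and the same expansion holds for the time derivatives.

For this $\mathbf t$, the Jacobian determinant is therefore a non-zero function of $\mathbf x\in\mathbb R^{dn}$. It is analytic and semialgebraic. Its zero set is thus semialgebraic with empty interior, and so lies in the zero set of a non-zero polynomial. By (a), that set does not contain $\mathcal X^n$.

*Case* (b). Use only non-critical letters from $\mathcal X$. Let $\mathcal R$ be the set of all resulting points $F_{\mathbf x}(\mathbf t,0)$, and let $\mathcal T'=\operatorname{span}\mathcal R\subset\mathcal T$. Let $m$ be the largest rank of $\partial_{\mathbf t}F_{\mathbf x}(\mathbf t,0)$, attained by $F=F_{\mathbf x}$.

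When all $t_i$ are large, each jump takes place near $0$, so $D_YF(\mathbf t,0)$ is invertible. By analyticity, there is a $\mathbf t^0$ at which this derivative is invertible and the rank in $\mathbf t$ is $m$.

Select $m$ time variables $\theta$ for which $\partial_\theta F(\mathbf t^0,0)$ is injective, with range $\mathcal N$, and freeze the others. Write $F=(F_1,F_2)$ according to $\mathbb S_d=\mathcal N\oplus\mathcal N^\perp$. The implicit function theorem gives an analytic $\theta(Y)$ near $Y=0$ with $\theta(0)=\theta^0$ and $F_1(\theta(Y),Y)=F_1(\theta^0,0)$. Put

$$g(Y)=F_2(\theta(Y),Y)-F_2(\theta^0,0).$$

Then $g(0)=0$ and $Dg(0)=D_YF_2(\theta^0,0)$.

Let $Z\in\mathcal R$. The map $(\theta,s)\mapsto F(\theta,\phi_sZ)$ comes from a concatenated word, so it has rank at most $m$. For large $s$, the derivative of $s\mapsto F(\theta(\phi_sZ),\phi_sZ)$ therefore lies in the range of $\partial_\theta F$. Its first component is zero and $\partial_\theta F_1$ is invertible, so the derivative vanishes. Since $\phi_sZ\to0$, we obtain $g(\phi_sZ)=0$ for all large $s$.

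Let $g_l$ be the homogeneous Taylor term of $g$ of degree $l$. Then $g_l(\phi_sZ)$ is an exponential polynomial in $s$ whose exponents are sums of $l$ elements of $\Lambda$. For large $l_0$, Taylor's theorem gives

$$\sum_{l\le l_0}g_l(\phi_sZ)=O(e^{-bs})\qquad\text{with }-b<\min\Re\Lambda.$$

So the terms of this sum with exponents in $\Lambda$ vanish. By non-resonance, these terms make up exactly $g_1(\phi_sZ)$. Hence $Dg(0)Z=0$.

We have shown that the invertible map $D_YF(\mathbf t^0,0)$ sends $\mathcal T'$ into $\mathcal N$. Thus $m=\dim\mathcal T'$, and $\mathcal R$ has an interior point in $\mathcal T'$. Now $\phi_t(\mathcal R)\subset\mathcal R$, and $J_x(\mathcal R)\subset\overline{\mathcal R}$ for non-critical $x\in\mathcal X$. By analyticity, $J_x(\mathcal T'\cap\mathbb S_d^+)\subset\mathcal T'$ for these $x$. They are dense in $\mathcal X$, so the inclusion holds for all $x\in\mathcal X$. Minimality gives $\mathcal T'=\mathcal T$. □

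### 4.5. Proofs of Theorems 3.5 and 3.6

**Proposition 4.7.** *Let $B$ be stable and the model regular. For every compact $\mathcal K\subset\mathcal T_+$, there are $t,\delta>0$ with $\|P_t(y,\cdot)-P_t(y',\cdot)\|_{TV}\le1-\delta$ for all $y,y'\in\mathcal K$.*

**Proof.** We may assume $m=\dim\mathcal T\ge1$. The process does not leave $\mathcal T_+$, so by Lemma 4.2 it suffices to treat $y,y'$ near $0$.

*Step 1: the reference path.* Take $\mathbf x$ from Proposition 4.6. Let $\Phi(\tau)$ be the value at time $t$ of the path that starts at $0$ and has jumps $x_i$ at times $\tau_i$. For suitable $0<\tau_1^0<\dots<\tau_n^0<t$, the derivative $D\Phi(\tau^0)$ has rank $m$.

Choose a linear map $\ell:\mathbb R^n\to\mathbb R^{n-m}$ such that $\Psi=(\Phi,\ell)$ has invertible derivative at $\tau^0$. Identify $\mathcal T\times\mathbb R^{n-m}$ with $\mathbb R^n$ so that this derivative is the identity, and use the maximum norm on $\mathbb R^n$. Fix a cube $Q=\prod I_i$ with centre $\tau^0$ and radius $r$, such that the $I_i\subset(0,t)$ are disjoint and $\Psi-\mathrm{id}$ is $\frac14$-Lipschitz on $Q$.

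*Step 2: perturbation.* Start instead at $y\in\mathcal T_+$ with $\|y\|\le\varepsilon$, and replace $x_i$ by $x_i'\in\mathcal X$ with $|x_i'-x_i|\le\varepsilon$. Add further jumps $(s,x)$ with $x\in\mathcal X$, whose measure $\sigma=\sum|x|^2\delta_s$ has total mass at most $\varepsilon$. Call the resulting map $\tilde\Psi$, and let $\Theta=\tilde\Psi-\Psi$. For $\tau,\tau'\in Q$ whose coordinates are not atoms of $\sigma$, we claim that

$$|\Theta(\tau)|\le K\varepsilon,\qquad|\Theta(\tau)-\Theta(\tau')|\le K\varepsilon|\tau-\tau'|+K\sum_i\sigma([\tau_i,\tau_i']), \tag{4.3}$$

where $[a,b]$ is the closed interval between $a$ and $b$, and $K$ does not depend on the perturbation or on small $\varepsilon$.

By truncation, we may assume that finitely many jumps are added. All paths stay in a fixed compact set, on which

$$\|J_x(Y)-Y\|+\|DJ_x(Y)-\mathrm{id}\|\le K|x|^2.$$

Away from the added jump times, the derivative of the endpoint in $\tau_i$ is

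$$M_i\big(DJ_{x_i'}(Y_{\tau_i-})\mathcal BY_{\tau_i-}-\mathcal BY_{\tau_i}\big),$$

where $M_i$ is the derivative of the evolution from $\tau_i$ to $t$. By Gronwall's inequality, the states and the $M_i$ differ by at most $K\varepsilon$ from their unperturbed values. When $\tau_i$ crosses an added jump $x$, the maps $J_x$ and $J_{x_i'}$ exchange their order, which moves the endpoint by at most $K|x|^2$. Changing one coordinate at a time yields (4.3).

*Step 3: a common lower bound.* By the one-dimensional maximal inequality, the set

$$\{s:\sigma([s,s'])>\sqrt\varepsilon\,|s-s'|\text{ for some }s'\}$$

has Lebesgue measure at most $K\sqrt\varepsilon$. By (4.3), $\Theta$ is thus $K\sqrt\varepsilon$-Lipschitz outside a subset of $Q$ of measure at most $K\sqrt\varepsilon$. Extend this restriction coordinatewise to a map $\hat\Theta$ on $Q$, preserving the Lipschitz constant and the bound $K\varepsilon$.

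For small $\varepsilon$, the map $\hat\Psi=\Psi+\hat\Theta$ differs from the identity by a $\frac12$-Lipschitz map, and $|\hat\Psi(\tau^0)-\Psi(\tau^0)|\le r/4$. By Banach's fixed point theorem, $\hat\Psi(Q)$ contains the cube $Q'$ with centre $\Psi(\tau^0)$ and radius $r/4$. As $\hat\Psi$ is $\frac32$-Lipschitz, a uniformly distributed $\tau\in Q$ satisfies

$$\mathbb P(\tilde\Psi(\tau)\in D)\ge6^{-n}\frac{\operatorname{Leb}(D\cap Q')}{\operatorname{Leb}(Q')}-K\sqrt\varepsilon$$

for all Borel sets $D$. Fix $\varepsilon<\min_i|x_i|$ so small that $K\sqrt\varepsilon\le6^{-n}/4$. Any two such laws then have total variation distance at most $1-6^{-n}/2$, and so do their first components.

*Step 4: conditioning.* Consider the event that the jump measure of $L$ has exactly one point in each set $I_i\times\{x:|x-x_i|\le\varepsilon\}$, and that its remaining points contribute at most $\varepsilon$ to $\Sigma_t$. This event has a probability $p_0>0$. Given the event, the $n$ selected times are uniform on $Q$ and independent of their marks and of the remaining points. Step 3 gives the assertion with $\delta=6^{-n}p_0/2$. □

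**Lemma 4.8.** *Let $B$ be stable, and let $\mathcal M$ be a tight family of probability measures on $\mathcal D$ with $\mathcal M\subset\mathcal MP_s$ for all $s>0$. Then every member of $\mathcal M$ is concentrated on $\mathcal T_+$. If the model is regular, $\mathcal M$ has at most one member.*

**Proof.** Write $\mu\in\mathcal M$ as $\mu'P_s$ with $\mu'\in\mathcal M$. By Proposition 4.4, for $a>0$,

$$\mu\{\operatorname{dist}(y,\mathcal T)>a\}\le\sup_{\mu'\in\mathcal M}\mu'\{\|\phi_s(y)\|>a\}.$$

The right-hand side tends to zero as $s\to\infty$, which proves the first claim.

Suppose the model is regular and $\mathcal M$ has total variation diameter $D>0$. Choose a compact $\mathcal K\subset\mathcal T_+$ with $\mu(\mathcal K^c)\le D/4$ for all $\mu\in\mathcal M$, and take $t,\delta$ from Proposition 4.7. If $\|\mu-\mu'\|_{TV}\ge D/2$, the positive and negative parts of $\mu-\mu'$ both give mass at least $D/4$ to $\mathcal K$. Hence

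$$\|\mu P_t-\mu'P_t\|_{TV}\le D-\delta D/4.$$

For all other pairs, this distance is at most $D/2$. So $\mathcal MP_t$ has smaller diameter than $\mathcal M$, contradicting $\mathcal M\subset\mathcal MP_t$. □

**Proof of Theorem 3.6.** Apply Lemma 4.8 to a pair of stationary distributions on $\mathcal D$. □

**Proof of Theorem 3.5.** Fix an initial distribution, and let $\mathcal M$ be the set of weak limit points of the laws of $Y_t$ as $t\to\infty$. It is non-empty and tight by Lemma 4.1, and its members live on $\mathcal D$ by Proposition 4.5. If $\mu$ is the limit along $t_n$, pass to a subsequence such that the laws at times $t_n-s$ converge to some $\mu'$. The Feller property gives $\mu=\mu'P_s$. So Lemma 4.8 applies to $\mathcal M$.

(i) For a stationary initial distribution $\pi$, we have $\mathcal M=\{\pi\}$, so $\pi(\mathcal T_+)=1$. The remaining assertions are in Lemma 4.1.

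(ii) Let $\pi$ be stationary and the initial distribution arbitrary. Lemma 4.8, applied to $\mathcal M\cup\{\pi\}$, gives $\mathcal M=\{\pi\}$. This proves convergence, and hence uniqueness.

(iii) Let $Y$ and $Y'$ be driven by the same $L$, with $Y'$ stationary. Let $f_i,f_i'$ be the columns of $Y_0^{1/2}$ and $Y_0'^{1/2}$, and put

$$g(t)=1+\sum_i|f_i-f_i'|_\eta^2+\sum_{s\le t}e^{2\beta s}|u_s-u_s'|_\eta^2.$$

By (2.1), the bounds (4.1) apply to $Y_t,Y_t'$ with $r=e^{-2\beta t}g(t)$, and likewise to the left limits. The first bound gives $g(s)\le(1+2\kappa|\Delta L_s|^2)\,g(s-)$. So $e^{-2\beta t}g(t)\le g(0)e^{\xi_t(2\kappa)}\to0$. The second bound and tightness show that $Y_t-Y_t'\to0$ in probability. □

### 4.6. Proof of Theorem 3.7

Let $y_{ij}$ be the entries of $Y$, and let $S=(C+Y)^{1/2}$. A jump adds $uu^*$ with $u=(a_1S_{11},a_2S_{12})^*$. It increases $h=y_{11}+(a_1/a_2)^2y_{22}$ by

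$$a_1^2(S_{11}^2+S_{12}^2)=a_1^2(1+y_{11})\le a_1^2(1+h).$$

Between jumps, $\dot h=-2\beta h$. By the first inequality in (3.2), the argument of Lemma 4.1 shows that the laws of $Y_t$ are tight for every initial value.

Since $y_{12}=S_{12}\operatorname{tr}S$, a jump multiplies $y_{12}$ by $1+a_1a_2\vartheta(Y)$, where $\vartheta=S_{11}/\operatorname{tr}S\in(0,1)$ is continuous. The sets $\{y_{12}>0\}$, $\{y_{12}=0\}$ and $\{y_{12}<0\}$ are therefore invariant. The closed set $\{y_{12}=0\}$ carries a stationary distribution by the Krylov–Bogoliubov theorem.

Now start from a deterministic value with $y_{12}>0$. Let $\mu$ be the weak limit of the time-averaged laws along a sequence $t_n\to\infty$. It is stationary and concentrated on $\{y_{12}\ge0\}$.

Suppose that $\mu\{y_{12}=0\}=1$. On that set, $y_{22}$ has no jumps and decays exponentially, so $y_{22}=0$ holds $\mu$-almost surely. Then $S=\operatorname{diag}(\sqrt{1+y_{11}},c)$ and $\vartheta\ge1/(1+c)$. By the compensation formula and the second inequality in (3.2),

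$$\frac1{t_n}\mathbb E\log\frac{y_{12}(t_n)}{y_{12}(0)}\longrightarrow-2\beta+\int\log(1+a_1a_2\vartheta)\,\mathrm d\mu>0.$$

However, $t^{-1}\log^+(y_{12}(t)/y_{12}(0))$ tends to zero in probability by tightness. It is bounded by $t^{-1}N_t\log(1+a_1a_2)$, which is bounded in $L^2$ for $t\ge1$, so its expectation tends to zero. This is a contradiction.

Thus $\mu\{y_{12}>0\}>0$. As this set and its complement are invariant, conditioning $\mu$ on it gives a stationary distribution. The same argument applies to $\{y_{12}<0\}$. □
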